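\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}

\title{A Computer-Free Proof of Strong Spatial Mixing\\ for Independent Sets on the Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restrepo, Shin, Tetali, Vigoda and Yang proved that the hard-core model on $\Z^2$ has strong spatial mixing at every activity $\lambda\le 2.3882$. Uniqueness of the Gibbs measure, a deterministic approximation scheme for the partition function, and optimal mixing of the Glauber dynamics follow. Their proof, and the later proofs that cover this range, rely on computer calculations.

We give a short proof, for all $\lambda<50\sqrt{15}/81=2.3907\ldots$, that can be checked by hand. H\"older's inequality and one derivative reduce the problem to showing that Weitz's tree grows at rate at most $5/2$. That bound follows from two observations about U-turns and four lines of arithmetic.
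\end{abstract}

\section{Introduction}

The hard-core model on a finite graph $G$ at activity $\lambda>0$ gives each independent set $I$ probability $\lambda^{|I|}/Z(G)$, where $Z(G)=\sum_I\lambda^{|I|}$ is the partition function. Vertices of $I$ are called occupied. For small $\lambda$, distant vertices are nearly independent, and one can efficiently approximate $Z(G)$ and sample from the model.

For graphs of maximum degree $d+1$, the relevant threshold is
\[
\lambda_c(d)=\frac{d^d}{(d-1)^{d+1}}.
\]
Below it, Weitz \cite{Weitz} proved strong spatial mixing (SSM) and gave a deterministic fully polynomial approximation scheme (FPAS) for $Z(G)$. Just above it, Sly \cite{Sly} proved that approximation is hard. On a particular graph, correlations may decay well beyond this threshold. We use the same formula for $\lambda_c(d)$ for all real $d>1$.

\subsection{Prior history and current work}

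On $\Z^2$, uniqueness of the Gibbs measure is expected to hold up to $\lambda\approx3.796$ \cite{GF}, while Weitz's theorem reaches $\lambda_c(3)=1.6875$. Restrepo et al.\ \cite{RSTVY} proved SSM for $\lambda\le2.3882$. They used a branching matrix with 922 types, parameters found by random search, and a concavity statement verified by computer algebra. Vera, Vigoda and Yang \cite{VVY} reached $2.48$ by linear programming, and already $2.45$ with 34 types.

The closest work to ours is that of Sinclair, \v{S}tefankovi\v{c}, Srivastava and Yin \cite{SSSY}, which sharpens \cite{SSY}. They proved SSM for $\lambda<\lambda_c(d)$ whenever Weitz's tree grows at rate at most $d$. With the published upper bound on the connective constant of $\Z^2$, this gives only $2.082$. With a computer enumeration of finite-memory walks it gives $2.538$, the best bound known to us.

We do not improve on $2.538$. Our aim is a proof of the theorem of \cite{RSTVY} with no machine computation. It follows the plan of \cite{SSSY} and simplifies both halves.

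\begin{itemize}
\item We reprove the estimate on trees (Theorem~\ref{thm:tree}). The proof in \cite{SSSY} uses the potential $\operatorname{arcsinh}\sqrt R$ of the occupation ratio $R$ and solves a multivariate optimization problem. With a power of $\log(1+R)$ instead, the children enter only through a sum, and a one-variable inequality remains.
\item We replace the enumeration by a count of straight segments that uses four weights (Lemma~\ref{lem:count}).
\end{itemize}

Several ingredients are borrowed. The recursion is Weitz's, and exploiting its deletions on $\Z^2$ is the idea of \cite{RSTVY}. The threshold in Theorem~\ref{thm:tree}, the value of its exponent, and the idea of ordering neighbors relative to the direction of arrival come from \cite{SSSY}. The related potential $\log\log(1+R)$ was used by Liu and Lu \cite{LL}.

The proofs of SSM, uniqueness and the FPAS below are self-contained. As in \cite{RSTVY}, the passage from SSM to the mixing time of the Glauber dynamics uses a general theorem from the literature.

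\section{Technical Preliminaries and Proof Approach}

\subsection{Strong Spatial Mixing}

Subgraphs of $\Z^2$ are obtained by deleting vertices, that is, they are induced.\footnote{This is also the setting of \cite{RSTVY}. The pruning of the tree there, as here, uses every lattice edge between retained vertices.} A \emph{configuration} $\rho$ on a vertex set $S$ declares an independent subset of $S$ occupied and the rest of $S$ unoccupied. Let $\alpha^\rho_{G,v}$ be the probability that $v$ is unoccupied, conditional on $\rho$.

\begin{definition}
\emph{SSM holds on $\Z^2$} at activity $\lambda$ if there is a $\gamma<1$ with the following property. For every finite subgraph $G=(V,E)$, every $v\in V$, all $S'\subseteq S\subseteq V$, and all configurations $\rho,\eta$ on $S$ that agree outside $S'$,
\[
|\alpha^\rho_{G,v}-\alpha^\eta_{G,v}|\le\gamma^{\dist_G(v,S')}.
\]
\end{definition}

\subsection{Self-Avoiding Walk Tree Representation}

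Put $B=\log(1+\lambda)$ and
\[
y(G,v)=\log\frac{Z(G)}{Z(G-v)}\in(0,B],
\]
so that $v$ is unoccupied with probability $e^{-y(G,v)}$. List the neighbors of $v$ in any order as $w_1,\dots,w_k$, and let $G_i=G-\{v,w_1,\dots,w_{i-1}\}$ for $1\le i\le k+1$. Then $Z(G)=Z(G_1)+\lambda Z(G_{k+1})$. Telescoping the ratio $Z(G_{k+1})/Z(G_1)$ gives Weitz's recursion
\begin{equation}\label{eq:rec}
y(G,v)=\log\Bigl(1+\lambda\exp\Bigl(-\sum_{i=1}^k y(G_i,w_i)\Bigr)\Bigr).
\end{equation}

Unfolding \eqref{eq:rec} to depth $\ell$ produces a tree $T_\ell(G,v)$, in which the node $(G,v)$ has children $(G_i,w_i)$. Distinct nodes correspond to distinct walks from $v$. The order of the neighbors may be chosen afresh at each node. We list \emph{the neighbor straight ahead first}, whenever there is one, and list the others in a fixed compass order.

\begin{definition}
A self-avoiding walk $v_0,\dots,v_\ell$ in $\Z^2$ is \emph{admissible} if, whenever it turns at $v_i$, it does not later visit the point $2v_i-v_{i-1}$ that lay straight ahead. Let $N_\ell$ be the number of admissible walks of length $\ell$ from the origin.
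\end{definition}

\begin{observation}\label{obs}
For every finite subgraph $G$ of $\Z^2$, the tree $T_\ell(G,v)$ has at most $N_\ell$ nodes at depth $\ell$.
\end{observation}

Indeed, each vertex is deleted when the walk leaves it. At a turn, the point straight ahead is either already absent, or is listed first and therefore deleted.

A \emph{boundary assignment} gives each node at depth $\ell$ a value in $(0,B]$. The recursion \eqref{eq:rec} then determines the values of all other nodes; a childless node at smaller depth gets the value $B$. Assigning the true values gives $y(G,v)$ at the root.

\subsection{Our Proof Approach}

Section~\ref{sec:imp} shows that all the conclusions follow once the root forgets the boundary assignment exponentially fast. Section~\ref{sec:tree} shows that, at activity $\lambda_c(d)$, the effect of the boundary is at most a constant times a positive power of $N_\ell/d^\ell$. Section~\ref{sec:grid} shows that $N_\ell$ grows at rate at most $5/2$. This suffices because $\lambda_c(5/2)>2.39$.

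\section{Decay on the Tree and Its Implications}\label{sec:imp}

\begin{definition}
The recursion \emph{decays} at activity $\lambda$ if there are $C<\infty$ and $\kappa<1$ such that, on every tree $T_\ell(G,v)$ with $G$ a finite subgraph of $\Z^2$, any two boundary assignments give root values within $C\kappa^\ell$ of each other.
\end{definition}

The following deductions are standard.

\begin{theorem}\label{thm:imp}
If the recursion decays at activity $\lambda$, then:
\begin{enumerate}
\item SSM holds on $\Z^2$.
\item The infinite-volume Gibbs measure on $\Z^2$ is unique.
\item Weitz's algorithm is an FPAS for $Z(G)$ on finite subgraphs $G$ of $\Z^2$.
\item The Glauber dynamics mixes in $O(n\log n)$ steps on every $n$-vertex subgraph of $\Z^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} Let $L=\dist_G(v,S')$, and suppose first that $L\ge2$. If $v$ lies in $S$ or has an occupied neighbor in $S$, the two marginals are equal. Otherwise $\alpha^\rho_{G,v}=e^{-y(G^\rho,v)}$, where $G^\rho$ is obtained by deleting $S$ and all neighbors of occupied vertices, and likewise for $\eta$. The graphs $G^\rho$ and $G^\eta$ have the same vertices within $G$-distance $L-2$ of $v$, so they have the same tree $T_{L-2}$. Hence the marginals differ by at most $C\kappa^{L-2}$. For every $L\ge1$ they also differ by at most $\lambda/(1+\lambda)<1$. Together these give the bound $\gamma^L$ for $\gamma$ close enough to $1$.

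\emph{Part 2.} Fix a configuration $\tau$ on a finite set $F$, and a box around $F$ whose boundary is at distance $L\ge2$ from $F$. Given a configuration on the boundary, the probability of $\tau$ is a product of $|F|$ single-vertex conditional probabilities. By SSM it varies by at most $|F|\gamma^L$ as the boundary configuration changes. Every Gibbs measure gives $\tau$ an average of these probabilities. Let $L\to\infty$.

\emph{Part 3.} If $G$ has vertices $v_1,\dots,v_n$, then $\log Z(G)=\sum_i y(G-\{v_1,\dots,v_{i-1}\},v_i)$. The algorithm evaluates each term on $T_\ell$ with all boundary values equal to $B$. A depth $\ell=O(\log(n/\varepsilon))$ makes the total error at most $\varepsilon$, and each tree has $O(3^\ell)$ nodes.

\emph{Part 4.} Restrepo et al.\ cite \cite{DSVW} for this step. We use the following case of a theorem of Chen, Liu and Vigoda \cite[Theorem 1.12]{CLV}. Consider the hard-core model on an $n$-vertex graph of maximum degree at most $4$, and write $\sigma_v$ for the state of $v$. Suppose that, conditional on any configuration on any vertex set:
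\begin{itemize}
\item[(a)] each possible state of each remaining vertex has probability at least $\beta>0$;
\item[(b)] the matrix indexed by pairs (remaining vertex, possible state), with entries
\[
\Pr(\sigma_v=j\mid\sigma_u=i)-\Pr(\sigma_v=j)\quad\text{for }u\ne v
\]
and $0$ for $u=v$, has largest eigenvalue at most $M$.
\end{itemize}
Then the Glauber dynamics mixes in $O_{\beta,M}(n\log n)$ steps.

Here (a) holds with $\beta=\min(1,\lambda)/(1+\lambda)^5$. By SSM, each entry in (b) is at most $\gamma^r$ in absolute value, where $r$ is the lattice distance from $u$ to $v$. There are at most $4r$ vertices at lattice distance $r$ from $u$, so summing along rows gives (b) with $M=8\sum_{r\ge1}r\gamma^r$.
\end{proof}

\section{Establishing Decay from the Size of the Tree}\label{sec:tree}

In this section $d>1$ is real and $\lambda=\lambda_c(d)$. Set
\[
r=\frac1{d-1},\qquad \theta=\frac{\log(1+r)}{2r}\in\bigl(0,\tfrac12\bigr).
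\]
Then $1+r=dr$ and $\lambda=r(1+r)^d$.

\begin{lemma}\label{lem:one}
For $0<R<\lambda$,
\[
f(R):=\frac R{1+R}\left(\frac{\log(\lambda/R)}{\log(1+R)}\right)^{\theta}\le d^{\theta-1}.
\]
\end{lemma}

\begin{proof}
Differentiating,
\[
R(1+R)\,\frac{f'(R)}{f(R)}=1-\frac{\theta(1+R)}{\log(\lambda/R)}-\frac{\theta R}{\log(1+R)}.
\]
Both subtracted terms increase with $R$. At $R=r$ both equal $1/2$, because $\log(\lambda/r)=d\log(1+r)$. So $f$ is largest at $r$, and $f(r)=d^{\theta-1}$.
\end{proof}

\begin{theorem}\label{thm:tree}
Run the recursion \eqref{eq:rec} on a finite rooted tree of depth at most $\ell$ that has $N$ nodes at depth $\ell$. Any two boundary assignments give root values within $2B\,(N/d^\ell)^{1-\theta}$ of each other.
\end{theorem}

\begin{proof}
Move from one assignment to the other as $t$ runs over $[0,1]$, so that $y_w^{1-\theta}$ is linear in $t$ at each node $w$ of depth $\ell$. Primes denote derivatives in $t$. Let $K=B^{1-\theta}/(1-\theta)$, and let $m_v$ be the number of nodes of depth $\ell$ in the subtree of $v$. We claim that every node $v$ of depth $\ell-k$ satisfies
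\begin{equation}\label{eq:ind}
|y_v'|\le K\,y_v^\theta\,(m_v/d^k)^{1-\theta}.
\end{equation}

For $k=0$ this holds by the choice of interpolation. If $k>0$ and $v$ has no children, then $y_v'=0$. Otherwise let $w$ range over the children of $v$, and put $R=\lambda\exp(-\sum_w y_w)$. Then $y_v=\log(1+R)$, $\sum_w y_w=\log(\lambda/R)$ and $\sum_w m_w=m_v$. By induction and H\"older's inequality,
\begin{align*}
|y_v'|=\frac R{1+R}\Bigl|\sum_w y_w'\Bigr|
&\le K\,\frac R{1+R}\sum_w y_w^\theta\Bigl(\frac{m_w}{d^{k-1}}\Bigr)^{1-\theta}\\
&\le K\,\frac R{1+R}\Bigl(\sum_w y_w\Bigr)^{\theta}\Bigl(\frac{m_v}{d^{k-1}}\Bigr)^{1-\theta}
=K f(R)\,y_v^\theta\Bigl(\frac{m_v}{d^{k-1}}\Bigr)^{1-\theta}.
\end{align*}
Lemma~\ref{lem:one} now gives \eqref{eq:ind}. Finally, integrate \eqref{eq:ind} at the root and use $Ky_v^\theta\le B/(1-\theta)\le2B$.
\end{proof}

\section{Application to $\Z^2$}\label{sec:grid}

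We can now state the main result. It contains all four conclusions of \cite[Theorem 8]{RSTVY}. That theorem also records the branching-matrix certificate used to prove them, which we neither need nor reproduce.

\begin{theorem}\label{thm:main}
Let $0<\lambda<\lambda_c(5/2)=50\sqrt{15}/81$; this includes every $\lambda\le2.39$. Then SSM holds on $\Z^2$, and the infinite-volume Gibbs measure is unique. On finite subgraphs of $\Z^2$, Weitz's algorithm is an FPAS for the partition function, and the Glauber dynamics has mixing time $O(n\log n)$.
\end{theorem}

It remains to count admissible walks. Cut a walk at its turns into straight segments. Every segment except the first and the last has a turn at both ends. If such a segment has length $c$, encode it by the letter
\[
u_c\ \text{ if both turns are left or both are right},\qquad z_c\ \text{ otherwise}.
\]
These letters, in order, form the \emph{word} of the walk. Admissibility restricts what can follow the narrow U-turns $u_1$ and $u_2$; see Figure~\ref{fig}.

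\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[gray!35] (0,-1) grid (5,3);
\draw[very thick,->] (0,-1)--(0,0)--(5,0)--(5,1)--(2,1)--(2,2.6);
\node at (0,1) {$\times$};
\node[below] at (2.5,0) {$a$};
\node[right] at (5,0.5) {$u_1$};
\node[above] at (3.5,1) {$z_c$};
\begin{scope}[xshift=9cm]
\draw[gray!35] (0,-1) grid (5,3);
\draw[very thick,->] (0,-1)--(0,0)--(5,0)--(5,2)--(4,2)--(4,1)--(2,1)--(2,2.6);
\node at (0,1) {$\times$};
\node at (3,2) {$\times$};
\node[below] at (2.5,0) {$a$};
\node[right] at (5,1) {$u_2$};
\node[above] at (4.5,2) {$u_c$};
\node at (3.6,1.45) {$z_1$};
\node[below] at (3,1) {$u_e$};
\end{scope}
\end{tikzpicture}
\caption{The two cases of Lemma~\ref{lem:rules}. The crosses mark the forbidden points used in the proof.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:rules}
In the word of an admissible walk, consider a letter of length $a$ that is followed by at least four letters.
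\begin{enumerate}
\item[(i)] If the next letter is $u_1$, the one after it is $z_c$ with $c<a$.
\item[(ii)] If the next two letters are $u_2u_c$ with $c\le a$, the two after them are $z_1u_e$ with $e\ge2$ and $c+e<a$. In particular, $a\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume that the given segment runs from $(0,0)$ to $(a,0)$ and that the walk then turns north. The preceding segment arrives at $(0,0)$ either from the north, passing through $(0,1)$, or from the south, with $(0,1)$ straight ahead. In both cases the rest of the walk avoids $(0,1)$. It also avoids the points $(i,0)$ with $0\le i\le a$.

(i) From $(a,1)$ the walk goes west. It must turn before reaching $(0,1)$, and it cannot turn south. So this segment is $z_c$ with $c<a$.

(ii) The walk passes through $(a,2)$ and $(a-c,2)$, and then steps south to $(a-c,1)$. Thus $c<a$, and the walk must turn at once. A segment going east from there would lie between two visited rows and could not end in a turn. So the walk turns west, which gives the letter $z_1$. It then goes $e$ steps west, with $c+e<a$ because of $(0,1)$, and it must turn north, which gives $u_e$. If $e=1$, the next point would be $(a-c-1,2)$. That point lay straight ahead at the turn $(a-c,2)$, so $e\ge2$.
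\end{proof}

\begin{lemma}\label{lem:count}
$N_\ell=O\bigl(\ell^8(5/2)^\ell\bigr)$.
\end{lemma}

\begin{proof}
Let $P$ stand for any letter other than $u_1$ and $u_2$. Suppose that a letter of length $a$ is followed by at least five letters. Then what follows it begins with one of these \emph{blocks}:
\[
\begin{array}{l|llll}
a=1 & P, & u_2P, & u_2u_2P;\\
a=2 & P, & u_2P, & u_1z_1;\\
a=3 & P, & u_2P\ \ (P\ne u_3), & u_1z_1,\ \ u_1z_2;\\
a\ge4 & P, & u_2P\ \ (P\ne u_3,u_4), & u_1z_c\ \ (c\ge1), & u_2u_cz_1u_e\ \ (c\ge1,\ e\ge2).
\end{array}
\]
This is immediate from Lemma~\ref{lem:rules}, except for the last block of the first row. There we apply part (ii) once more, to the first $u_2$, to see that $u_2u_2$ cannot be followed by $u_1$ or $u_2$.

Let $x=2/5$, and define
\[
g(1)=65,\qquad g(2)=74,\qquad g(3)=78,\qquad g(c)=82\quad(c\ge4).
\]
Give a block of total length $m$ whose last letter has length $c$ the weight $x^mg(c)$. The sums $s_k=\sum_{c\ge k}x^cg(c)$ satisfy
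\[
s_5<1.4,\qquad s_4<3.5,\qquad s_3<8.492,\qquad s_2<20.332,\qquad s_1<46.332.
\]
The one-letter blocks $P$ have total weight $A=s_1+s_3<54.824$. The four rows therefore have total weights
\[
\begin{array}{l|ll}
a=1 & (1+x^2+x^4)A & <64.9994,\\[2pt]
a=2 & (1+x^2)A+x^2g(1) & <73.996,\\[2pt]
a=3 & A+x^2(s_1+s_4)+x^2g(1)+x^3g(2) & <77.94,\\[2pt]
a\ge4 & A+x^2(s_1+s_5)+xs_1+x^4s_2/(1-x) & <81.87.
\end{array}
\]
In each row, the total weight is less than $g(a)$.

Now consider sequences of $k$ blocks following a letter of length $a$, where each block is taken from the row given by the letter just before it. Weight a sequence by the same formula $x^mg(c)$. By induction on $k$, these sequences have total weight at most $g(a)$. Since $g(a)/g(c)<2$, at most $2x^{-\ell}$ of them have total length at most $\ell$.

Take an admissible walk of length $\ell$ with a nonempty word; there are only $O(\ell)$ others. Set aside the first letter, and then cut off blocks until at most four letters remain. The walk is determined by its sequence of at most $\ell$ blocks together with the following data:
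\begin{itemize}
\item the directions and lengths of its first and last segments, and the sense of its first turn;
\item its first letter and the at most four leftover letters.
\end{itemize}
These data can be chosen in $O(\ell^7)$ ways. For each choice there are at most $2(\ell+1)x^{-\ell}$ block sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\lambda_c$ is continuous and tends to $0$ at infinity, so $\lambda=\lambda_c(d)$ for some $d>5/2$. By Observation~\ref{obs} and Theorem~\ref{thm:tree}, any two boundary assignments on $T_\ell(G,v)$ give root values within $2B(N_\ell/d^\ell)^{1-\theta}$ of each other. By Lemma~\ref{lem:count}, this bound is exponentially small in $\ell$. So the recursion decays, and Theorem~\ref{thm:imp} applies. Finally, $\lambda_c(5/2)^2=37500/6561>5.715>2.39^2$.
\end{proof}

\end{document}
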